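# A short elementary proof of the Hamadène–Morlais theorem on non-monotone integro-differential systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamadène and Morlais proved that, for a finite Lévy measure, a Markovian backward SDE with jumps gives the unique viscosity solution of polynomial growth of the associated integro-differential system. No monotonicity in the nonlocal term is assumed. Their proof reduces the problem to the Barles–Buckdahn–Pardoux theory of the monotone case. We give a direct proof that cites no result about viscosity solutions. Existence follows from Itô's formula applied to a concave function. Uniqueness follows from a weighted maximum principle, in which an average over a sphere replaces the Crandall–Ishii lemma. The same proof covers the obstacle problem.

## 1. Introduction

### Known results

Barles, Buckdahn and Pardoux [BBP, Theorems 3.4 and 3.5] proved that a Markovian backward SDE (BSDE) with jumps yields the unique viscosity solution of the associated system, provided the driver is monotone in the jump variable. Hamadène and Morlais [HM] removed monotonicity when the Lévy measure is finite. They freeze the nonlocal argument of the driver and apply the theorems of [BBP] to two auxiliary systems. They then identify the two auxiliary BSDEs with the original one.

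Later work treats infinite Lévy measures with locally Lipschitz data [H, HSW] and interconnected obstacles [HMN1, HMN2]. The proofs in [H, HSW] again freeze the nonlocal argument, and add a truncation of the measure. For the theorem of [HM], the simplest proof I know of is the original one.

The reduction in [HM] is short, but the work lies in the theorems it quotes. Their existence part uses the comparison theorem for BSDEs with jumps and a further auxiliary BSDE. Their uniqueness part uses the Crandall–Ishii lemma [CIL], which rests on Alexandrov's theorem and Jensen's lemma.

### What is new

The proof below replaces both the reduction and the theory behind it. It uses only Itô calculus, the Poisson integral on a ball, and the basic theory of Lipschitz SDEs and BSDEs that is needed to state the theorem.

* **Existence** (Section 3) needs no auxiliary BSDE and no comparison theorem.
* **Uniqueness** (Sections 4 and 5) needs no probability. At a maximum of the weighted *absolute* difference of two solutions, the nonlocal terms are bounded by a constant times that maximum. Their signs therefore do not matter.
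* **The second-order step** (Lemma 2) is proved by averaging over a sphere in the space of the driving noise. Its statement is a known consequence of the Crandall–Ishii lemma; compare [CIL, Example 3.6]. I have not seen this elementary proof elsewhere.

As a by-product, the structure condition (H3) of [HM] is not needed, and each equation may depend on the jumps of all components. Infinite Lévy measures are not treated.

Several devices are borrowed. Doubling of variables and sup-convolution are standard [CIL], as is the localisation in Lemma 1 [AT, BI]. Restricting a subsolution to a subspace by penalisation is in the spirit of [HL]. In Section 3, Steps 1 and 2 are the usual Markov arguments, and the formula for $U$ is due to [HM]; both are proved here. The concave function in Step 3 is the Cole–Hopf transform.

## 2. The theorem

Let $B$ be a $d$-dimensional Brownian motion. Let $\mu$ be an independent Poisson random measure on $[0,T]\times E$, where $E$ is a punctured Euclidean space, with intensity $ds\,\lambda(de)$ and compensated measure $\tilde\mu$. Let $(\mathcal F_s)$ be their augmented filtration.

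Write $Q=(0,T)\times\mathbb R^k$, with points $a=(t,x)$. Let $\Pi$ be the set of continuous functions $\bar Q\to\mathbb R^m$ of polynomial growth. Matrices carry the Hilbert–Schmidt norm, and $\|\cdot\|$ is the norm of $L^2(\lambda;\mathbb R^m)$.

The data are $b(t,x)\in\mathbb R^k$, $\sigma(t,x)\in\mathbb R^{k\times d}$, $\beta(t,x,e)\in\mathbb R^k$, $g(x)\in\mathbb R^m$, and real functions $f^i(t,x,y,z,\zeta)$ for $1\le i\le m$. Here $y\in\mathbb R^m$, $z\in\mathbb R^d$ and $\zeta\in L^2(\lambda;\mathbb R^m)$. We assume the following.

**(A1)** $\lambda(E)<\infty$, and $\beta$ is Borel and bounded. The functions $b$, $\sigma$, $\beta(\cdot,\cdot,e)$ are continuous, and Lipschitz in $x$ uniformly in $(t,e)$.

**(A2)** $g$ and $f^i$ are continuous, $g$ and $f^i(\cdot,\cdot,0,0,0)$ have polynomial growth, and $f^i$ is $L$-Lipschitz in $(y,z,\zeta)$.

**(A3)** For each $R$ there is a nondecreasing $\omega_R$ with $\omega_R(0+)=0$ such that, whenever $|x|,|x'|,|y|,\|\zeta\|\le R$,
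$$|f^i(t,x,y,z,\zeta)-f^i(t,x',y,z,\zeta)|\le\omega_R\big(|x-x'|(1+|z|)\big).$$

The hypotheses of [HM] imply these. In particular, their (H2)(ii) says that $f^i$ is continuous in $(t,x)$ uniformly in $(y,z,\zeta)$. By compactness this gives (A3), even without the factor $1+|z|$.

Let $D$ denote the gradient in $x$, and put $\bar b=b-\int_E\beta\,d\lambda$. Define
$$Jw(t,x)(e)=w(t,x+\beta(t,x,e))-w(t,x),\qquad Iw=\int_E Jw\,d\lambda,$$
$$\mathcal A\phi=\partial_t\phi+\bar b\cdot D\phi+\tfrac12\operatorname{tr}(\sigma^\top D^2\phi\,\sigma).$$
By (A1), $\bar b$ is continuous and Lipschitz in $x$. If $w$ is continuous, then so are $Iw$ and the $L^2(\lambda)$-valued map $Jw$, by dominated convergence. The system is
$$\mathcal Au^i+Iu^i+f^i(\cdot,u,\sigma^\top Du^i,Ju)=0\quad(1\le i\le m),\qquad u(T,\cdot)=g. \tag{1}$$

**Definition.** A function $u\in\Pi$ with $u(T,\cdot)=g$ is a *viscosity solution* of (1) if the following holds. For every $i$, every $a\in Q$ and every $\phi\in C^{1,2}(\bar Q)$ with $\phi(a)=u^i(a)$, the function
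$$\mathcal E^i[\phi]:=\mathcal A\phi+I\phi+f^i(\cdot,u,\sigma^\top D\phi,Ju)$$
satisfies $\mathcal E^i[\phi](a)\ge0$ if $\phi\ge u^i$ on $\bar Q$, and $\mathcal E^i[\phi](a)\le0$ if $\phi\le u^i$ on $\bar Q$.

For $f^i=h^{(i)}\big(t,x,y,z,\int_E\gamma_i\zeta^i\,d\lambda\big)$, these are exactly the system and the definition of [HM], because $\mathcal A+I$ is their $\partial_t+\mathcal L^X$.

Consider the equations
$$dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s+\int_E\beta(s,X_{s-},e)\,\tilde\mu(ds,de), \tag{2}$$
$$dY^i_s=-f^i(s,X_s,Y_s,Z^i_s,U_s)\,ds+Z^i_s\cdot dB_s+\int_EU^i_s(e)\,\tilde\mu(ds,de),\qquad Y_T=g(X_T). \tag{3}$$
Let $X^{t,x}$ equal $x$ on $[0,t]$ and solve (2) on $[t,T]$. Let $Y^{t,x}$ be the corresponding solution of (3). Solving in the filtration of the increments after $t$, and using uniqueness, shows that $Y_t^{t,x}$ is deterministic.

**Theorem.** *Under (A1)–(A3), the function $u(t,x)=Y^{t,x}_t$ belongs to $\Pi$ and is a viscosity solution of (1). It is the only viscosity solution in $\Pi$.*

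### The quoted facts

Let $\mathcal S^2$ be the space of càdlàg adapted processes with norm $(\mathbb E\sup_s|\cdot|^2)^{1/2}$. We use two standard facts about Lipschitz equations.

**(F1)** [FK]. Let $\xi$ be $\mathcal F_t$-measurable with all moments finite. Then (2) has a unique solution $X^{t,\xi}$ on $[t,T]$ starting from $\xi$, and $\mathbb E\sup_s|X_s^{t,\xi}|^p\le C_p(1+\mathbb E|\xi|^p)$ for $p\ge2$. The map $\xi\mapsto X^{t,\xi}$ is continuous from $L^2$ to $\mathcal S^2$. The map $(t,x)\mapsto X^{t,x}$ is continuous from $\bar Q$ to $\mathcal S^2$.

**(F2)** [TL; BBP, Section 2]. Let $X$ be càdlàg and adapted on an interval $[r,T]$, with $\sup_s|X_s|$ having all moments. Then (3) has a unique square-integrable solution $\Theta=(Y,Z,U)$, and
$$\mathbb E\sup_s|Y_s|^2\le C\,\mathbb E\Big[|g(X_T)|^2+\int_r^T|f(s,X_s,0)|^2ds\Big].$$
If $Y'$ corresponds to another such process $X'$, then
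$$\mathbb E\sup_s|Y_s-Y'_s|^2\le C\,\mathbb E\Big[|g(X_T)-g(X'_T)|^2+\int_r^T|f(s,X_s,\Theta_s)-f(s,X'_s,\Theta_s)|^2ds\Big].$$

## 3. Existence

**Step 1: $u\in\Pi$.** Clearly $u(T,\cdot)=g$. Polynomial growth follows from (F1) and the first estimate of (F2).

Suppose $X^n\to X$ in $\mathcal S^2$, with every moment of $\sup_s|X^n_s|$ bounded in $n$. Take $X'=X^n$ in the second estimate of (F2). By (A2), the integrands on the right tend to $0$ in measure and are uniformly integrable. Hence
$$Y^n\to Y\quad\text{in }\mathcal S^2. \tag{4}$$
If $(t_n,x_n)\to(t,x)$, then
$$|u(t_n,x_n)-u(t,x)|\le\sup_s|Y^{t_n,x_n}_s-Y^{t,x}_s|+|Y^{t,x}_{t_n}-Y^{t,x}_t|.$$
The first term tends to $0$ in probability by (4). So does the second, since almost surely $\mu$ has no atom at the fixed time $t$. Thus $u$ is continuous.

**Step 2: $Y$ and $U$ are functions of $X$.** Fix $(t,x)$, drop these superscripts, and let $s\ge t$.

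If $\xi$ is $\mathcal F_s$-measurable and takes finitely many values, pasting solutions gives $Y^{s,\xi}_s=u(s,\xi)$. Approximate $X_s$ by such variables, dominated by $|X_s|$. Uniqueness, (4) and the continuity of $u$ give $Y_s=Y_s^{s,X_s}=u(s,X_s)$. By right-continuity this holds almost surely for all $s\in[t,T]$ at once.

At each atom $(s,e)$ of $\mu$ with $s>t$, comparing the jumps of the two sides gives $U_s(e)=Ju(s,X_{s-})(e)$. Both expressions are predictable, so
$$\mathbb E\int_t^T\|U_s-Ju(s,X_{s-})\|^2ds=\mathbb E\int_t^T\!\!\int_E|U_s(e)-Ju(s,X_{s-})(e)|^2\mu(ds,de)=0.$$
Therefore
$$Y_s=u(s,X_s),\qquad U_s=Ju(s,X_s)\qquad ds\otimes d\mathbb P\text{-a.e. on }[t,T]\times\Omega. \tag{5}$$

**Step 3: the viscosity inequalities.** Let $\phi\ge u^i$ with equality at $a=(t,x)\in Q$, and suppose $\mathcal E^i[\phi](a)<0$. By continuity, $\mathcal E^i[\phi]\le-\delta<0$ on an open ball centred at $a$ with closure in $Q$. Let $\tau$ be the first time after $t$ at which $(s,X_s)$ leaves this ball. Then $\tau>t$ almost surely.

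The process $\Gamma_s=\phi(s,X_s)-Y^i_s$ is nonnegative on $[t,T]$, and $\Gamma_t=0$. Put $\eta_s=(\sigma^\top D\phi)(s,X_s)-Z^i_s$. Itô's formula gives
$$d\Gamma_s=G_s\,ds+\eta_s\cdot dB_s+\int_E\big(J\phi(s,X_{s-})-U^i_s\big)(e)\,\tilde\mu(ds,de).$$
By (5) and (A2), almost everywhere on $(t,\tau)$,
$$G_s=(\mathcal A\phi+I\phi)(s,X_s)+f^i(s,X_s,Y_s,Z^i_s,U_s)\le-\delta+L|\eta_s|.$$

Apply Itô's formula to $\chi(\Gamma)$, where $\chi(r)=(1-e^{-\kappa r})/\kappa$ and $\kappa>L^2/(2\delta)$. The jump correction is nonpositive because $\chi$ is concave. The stochastic integrals stopped at $\tau$ have mean zero, because $0<\chi'\le1$ on $[0,\infty)$ and $X_{s-}$ is bounded on $(t,\tau]$. Hence
$$0\le\mathbb E\chi(\Gamma_\tau)\le\mathbb E\int_t^\tau e^{-\kappa\Gamma_s}\Big(-\delta+L|\eta_s|-\frac\kappa2|\eta_s|^2\Big)ds\le\Big(\frac{L^2}{2\kappa}-\delta\Big)\mathbb E\int_t^\tau e^{-\kappa\Gamma_s}ds<0.$$
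This is a contradiction. For $\phi\le u^i$, the same argument applies to $\Gamma_s=Y^i_s-\phi(s,X_s)$. So $u$ is a viscosity solution. ∎

## 4. Two lemmas

For $u\in\Pi$ define the continuous function
$$F^i_u(a,z)=Iu^i(a)+f^i(a,u(a),z,Ju(a)).$$

**Lemma 1.** *Let $u$ be a viscosity solution and let $\phi$ be $C^2$ near $a\in Q$. If $u^i-\phi$ has a local maximum at $a$, then*
$$\mathcal A\phi(a)+F^i_u\big(a,\sigma^\top D\phi(a)\big)\ge0.$$
*At a local minimum the reverse inequality holds.*

*Proof.* We may assume $\phi(a)=u^i(a)$. By a partition of unity, choose smooth $w_n$ with $u^i\le w_n\le u^i+1/n$. Choose smooth cutoffs $0\le\chi_n\le1$, equal to $1$ near $a$ and supported within distance $1/n$ of $a$.

For large $n$, the function $\phi_n=\chi_n\phi+(1-\chi_n)w_n$ lies above $u^i$ and equals $\phi$ near $a$. So $\mathcal E^i[\phi_n](a)\ge0$. Also $\phi_n\to u^i$ uniformly, so $I\phi_n(a)\to Iu^i(a)$, which gives the claim. Minima are treated symmetrically. ∎

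For a quadratic form $q$ on $\mathbb R^N$ and an $N\times d$ matrix $A$, write $q[A]=\sum_{l=1}^d q(Ae_l)$, where $(e_l)$ is the standard basis of $\mathbb R^d$.

**Lemma 2.** *Let $O\subset\mathbb R^N$ be open. Let $S:O\to\mathbb R^{N\times d}$, $H_j:O\times\mathbb R^N\to\mathbb R$ and $w_j:O\to\mathbb R$ be continuous, for $j=1,2$. Assume that*
$$\tfrac12\operatorname{tr}(S^\top\nabla^2\phi\,S)(a)+H_j(a,\nabla\phi(a))\ge0 \tag{6}$$
*whenever $\phi$ is $C^2$ near $a$ and $w_j-\phi$ has a local maximum at $a$.*

*Let $q$ be a positive definite quadratic form, and suppose $w_1(a)+w_2(a')-q(a-a')$ has a local maximum at $(a_1,a_2)$. Then, with $p_1=-p_2=\nabla q(a_1-a_2)$,*
$$H_1(a_1,p_1)+H_2(a_2,p_2)+3q[S(a_1)-S(a_2)]\ge0.$$

The idea is to pull both functions back to $\mathbb R^d$. There both operators become the Laplacian, and mean value inequalities can be added.

*Proof.* **Pulling back.** Put $S_j=S(a_j)$, $c_j=H_j(a_j,p_j)$ and
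$$\tilde w_j(y)=w_j(a_j+y)-w_j(a_j)-p_j\cdot y.$$
The local maximum says that, for some $r>0$,
$$\tilde w_1(y_1)+\tilde w_2(y_2)\le q(y_1-y_2)\qquad(|y_1|,|y_2|\le r).$$
Define continuous functions on $\mathbb R^d$ by
$$W_j(\xi)=\max_{|y|\le r}\big\{\tilde w_j(y)-3q(y-S_j\xi)\big\}.$$
Since $q(y_1-y_2)\le3q(y_1-S_1\xi)+3q((S_1-S_2)\xi)+3q(y_2-S_2\xi)$, we get
$$W_1(\xi)+W_2(\xi)\le3q\big((S_1-S_2)\xi\big). \tag{7}$$
Taking the other variable to be $0$ shows that $\tilde w_j\le q$. So for $\xi=0$ the only maximiser defining $W_j$ is $y=0$. Thus $W_j(0)=0$, and by compactness the maximisers tend to $0$ as $\xi\to0$.

**Claim.** *Given $\varepsilon>0$, for all small $\delta>0$ the mean of $W_j$ over the sphere $|\xi|=\delta$ is at least $-(c_j+\varepsilon)\delta^2/d$.*

The mean of $q(A\xi)$ over this sphere is $q[A]\,\delta^2/d$. Given the claim, averaging (7) yields $-(c_1+c_2+2\varepsilon)\le3q[S_1-S_2]$. Letting $\varepsilon\to0$ proves the lemma.

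**Proof of the claim.** On the ball $|\xi|\le\delta$, let $\psi$ be the Poisson integral of the boundary values of $W_j$, plus $(c_j+\varepsilon)(\delta^2-|\xi|^2)/d$. (For $d=1$ the Poisson integral is affine interpolation.) Then $\psi=W_j$ on the sphere, and $\frac12\Delta\psi=-c_j-\varepsilon$ inside. The claim says that $\psi(0)\ge0=W_j(0)$.

Suppose it fails. Then $W_j-\psi$ attains its maximum at an interior point $\xi^*$. Let $y^*$ be a maximiser defining $W_j(\xi^*)$; for small $\delta$ we have $|y^*|<r$. Put
$$\Psi(y,\xi)=3q(y-S_j\xi)+\psi(\xi)+\frac{\varepsilon}{2d}|\xi-\xi^*|^2.$$
The function $\tilde w_j(y)-\Psi(y,\xi)$ has a local maximum at $(y^*,\xi^*)$, and this is true even without the last term of $\Psi$. So at that point $\nabla_\xi\Psi=0$ and $\nabla^2_{\xi\xi}\Psi$ is positive definite.

Let $h(v,\eta)$ be the Hessian quadratic form of $\Psi$ at that point. For fixed $v$, it is minimised at $\eta=\Lambda v$, where $\Lambda=-(\nabla^2_{\xi\xi}\Psi)^{-1}\nabla^2_{\xi y}\Psi$. Set
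$$\phi(y)=\Psi\big(y,\xi^*+\Lambda(y-y^*)\big).$$
Then $\tilde w_j-\phi$ has a local maximum at $y^*$, and $\nabla\phi(y^*)=3\nabla q(y^*-S_j\xi^*)$. With $S_*=S(a_j+y^*)$,
$$\tfrac12\operatorname{tr}\big(S_*^\top\nabla^2\phi(y^*)S_*\big)=\tfrac12\sum_lh(S_*e_l,\Lambda S_*e_l)\le\tfrac12\sum_lh(S_*e_l,e_l)=3q[S_*-S_j]+\tfrac12\Delta\psi(\xi^*)+\frac\varepsilon2.$$
Now (6), at the point $a_j+y^*$, gives
$$0\le3q[S_*-S_j]-c_j-\frac\varepsilon2+H_j\big(a_j+y^*,\;p_j+3\nabla q(y^*-S_j\xi^*)\big).$$
As $\delta\to0$ we have $\xi^*\to0$ and $y^*\to0$, so the right side tends to $-\varepsilon/2$. Hence the claim cannot fail for arbitrarily small $\delta$. ∎

## 5. Uniqueness

Let $u,v\in\Pi$ be distinct viscosity solutions.

**Step 1: a weighted maximum.** Choose $\alpha\ge1$ such that $|u|+|v|=o(|x|^{2\alpha})$ as $|x|\to\infty$, uniformly in $t$. For $\kappa>0$ put
$$\rho(t,x)=t^{-\kappa}(1+|x|^2)^\alpha,\qquad M=\max_j\sup_Q\frac{|u^j-v^j|}{\rho}>0.$$
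The quotients extend continuously to $\bar Q$. They vanish at $t=0$, at $t=T$ and at infinity. So $M$ is attained at some index $i$ and some $a_0\in Q$. Exchanging $u$ and $v$ if necessary, we have $u^i-v^i=M\rho$ at $a_0$.

The functions $\bar b$ and $\sigma$ grow at most linearly. Since $\beta$ is bounded, $\rho(t,x+\beta)\le C\rho(t,x)$. Since also $|u^j-v^j|\le M\rho$ for every $j$ and $\lambda$ is finite, on $Q$ we have
$$\mathcal A\rho\le\Big(C-\frac\kappa T\Big)\rho,\qquad|\sigma^\top D\rho|\le C\rho,\qquad|u-v|+|Iu-Iv|+\|Ju-Jv\|\le CM\rho, \tag{8}$$
with $C$ independent of $\kappa$. In Step 2 we show that, at $a_0$,
$$0\le M\mathcal A\rho+|Iu-Iv|+L\big(|u-v|+M|\sigma^\top D\rho|+\|Ju-Jv\|\big). \tag{9}$$
Together, (8) and (9) give $\kappa/T\le2(1+L)C$. This is false for large $\kappa$, so uniqueness follows.

**Step 2: proof of (9).** For smooth $u$ and $v$, (9) is just the second-derivative test at $a_0$. In general we double the variables. Put
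$$\theta(a)=M\rho(a)+|a-a_0|^4,\qquad w_1=u^i-\theta,\qquad w_2=-v^i.$$
Then $w_1+w_2\le0$ on $Q$, with equality only at $a_0$.

Let $S$ be the $(1+k)\times d$ matrix obtained by placing a zero row above $\sigma$. By Lemma 1, $w_1$ and $w_2$ satisfy (6) with
$$H_1(a,(p_0,p))=p_0+\bar b(a)\cdot p+\mathcal A\theta(a)+F^i_u\big(a,\sigma(a)^\top(p+D\theta(a))\big),$$
$$H_2(a,(p_0,p))=p_0+\bar b(a)\cdot p-F^i_v\big(a,-\sigma(a)^\top p\big).$$

Fix a closed ball $V\subset Q$ centred at $a_0$. For $\nu\ge n\ge1$ let $q(t,x)=\nu t^2+n|x|^2$. Let $a=(t,x)$ and $a'=(t',x')$ maximise $w_1(a)+w_2(a')-q(a-a')$ over $V\times V$. Comparing with $(a_0,a_0)$ gives $q(a-a')\le w_1(a)+w_2(a')$. So $\nu(t-t')^2$ is bounded, and
$$n|a-a'|^2\le w_1(a)+w_2(a'). \tag{10}$$

Any pairs in $V\times V$ that satisfy (10) obey
$$a,a'\to a_0\quad\text{and}\quad n|a-a'|^2\to0\qquad(n\to\infty). \tag{11}$$
Indeed, the right side of (10) is bounded. So every limit point has the form $(c,c)$ with $(w_1+w_2)(c)\ge0$. This forces $c=a_0$, and then the right side of (10) tends to $0$.

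Thus for large $n$ and every $\nu\ge n$ the maximisers are interior, and Lemma 2 applies. The terms $p_0$ cancel, and we obtain
$$0\le3n|\sigma(a)-\sigma(a')|^2+(\bar b(a)-\bar b(a'))\cdot p+\mathcal A\theta(a)+F^i_u(a,z)-F^i_v(a',z'), \tag{12}$$
where
$$p=2n(x-x'),\qquad z=\sigma(a)^\top(p+D\theta(a)),\qquad z'=\sigma(a')^\top p.$$
Conditions (10) and (12) are closed in $(a,a')$ and do not involve $\nu$. Letting $\nu\to\infty$ along a subsequence gives, for each large $n$, a pair that satisfies both and has $t=t'$.

Now let $n\to\infty$. By (11), $|x-x'|\,|p|\to0$. Since $\sigma$ and $\bar b$ are Lipschitz in $x$, the first two terms of (12) tend to $0$, and $z-z'\to M\sigma^\top D\rho(a_0)$. Also $\mathcal A\theta(a)\to M\mathcal A\rho(a_0)$. Finally, (A2) and (A3) give, for a fixed $R$,
$$\begin{aligned}F^i_u(a,z)-F^i_v(a',z')\le{}&|Iu(a)-Iv(a')|+L\big(|u(a)-v(a')|+|z-z'|+\|Ju(a)-Jv(a')\|\big)\\&+\omega_R\big(|x-x'|(1+|z'|)\big),\end{aligned}$$
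and the last term tends to $0$. Passing to the limit in (12) gives (9). The theorem is proved. ∎

## 6. The obstacle problem

The second result of [HM] follows in the same way. Let $m=1$, and let $\ell\in\Pi$ satisfy the necessary compatibility condition $\ell(T,\cdot)\le g$. The hypotheses (H4) and (H5) of [HM] again imply (A1)–(A3). In the definition of a solution, replace $\mathcal E^1[\phi]$ by $\max\{\ell-u,\mathcal E^1[\phi]\}$.

Add $-dK_s$ to the right side of (3), where $K$ is continuous, nondecreasing and starts from $0$. Require
$$Y_s\ge\ell(s,X_s),\qquad\int\big(Y_s-\ell(s,X_s)\big)\,dK_s=0.$$
For the processes $X$ of (F1), this reflected BSDE has a unique square-integrable solution [HO]. The standard a priori estimate is the first one in (F2), with $\mathbb EK_T^2$ added on the left and $C\,\mathbb E\sup_s|\ell(s,X_s)|^2$ added on the right.

**Corollary.** *Under (A1)–(A3), $u(t,x)=Y^{t,x}_t$ is the unique viscosity solution in $\Pi$ of the obstacle problem.*

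*Proof.* The second estimate of (F2) comes from Itô's formula for $|Y-Y'|^2$. With reflection, the only new term, over any subinterval, is
$$2\int(Y-Y')\,d(K-K')\le2\,(K_T+K'_T)\sup_s|\ell(s,X_s)-\ell(s,X'_s)|.$$
In the situation of (4), this bound tends to $0$ in $L^1$ by Cauchy–Schwarz. So Steps 1 and 2 of Section 3 are unchanged, and $u\ge\ell$.

In Step 3, if $\phi\le u$, then $d\Gamma$ gains the term $-dK\le0$, which preserves the estimate. If $\phi\ge u$, there is nothing to prove unless $u(a)>\ell(a)$. In that case shrink the ball so that $u>\ell$ on it. Then $K$ is constant on $[t,\tau]$, and Step 3 applies as written.

For uniqueness, first note that every solution $v$ satisfies $v\ge\ell$. This holds by definition wherever a test function touches $v$ from below, and such points are dense. Indeed, for $c\in Q$ the function $v+n|\cdot-c|^2$ has local minima tending to $c$, and the construction in Lemma 1 makes the corresponding test functions global.

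In Section 5 we therefore have $u(a_0)>v(a_0)\ge\ell(a_0)$. Choose $V$ so small that $u>\ell$ on $V$. In the interior of $V$, the inequality of Lemma 1 then holds for $u$ at maxima and for $v$ at minima. These are the only viscosity inequalities used in Section 5. ∎
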